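\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\net}{\mathcal{D}}

\begin{document}

\title[Performance of a capped coherence algorithm]{Performance of a capped
coherence algorithm for burst detection in noise with unknown glitches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe an algorithm which ranks gravitational wave burst candidates by
their coherence and caps the weight that one stretch of data can carry over all
time slides. Its false alarm rate and detection efficiency are bounded
analytically, for any network of $D$ detectors and any burst population, in
noise with a bounded number of glitches of arbitrary waveform. We prove that its
guaranteed performance is the best possible, up to a constant factor in the rate
for any given tolerance in the efficiency. With $m$ glitches per detector, its
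lowest usable false alarm rate is smaller than that of any fixed ranking
statistic by a factor of order $m^{D-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Searches for gravitational wave bursts are limited by instrumental transients
(glitches), whose waveforms are as poorly known as those of the signals. A
search is judged by its detection efficiency at a given false alarm (FA) rate.
Klimenko, Yakushin, Rakhmanov and Mitselmakher \cite{WB} measured this relation
for the WaveBurst algorithm. They found a best sensitivity of
$4\times10^{-21}~\mathrm{Hz}^{-1/2}$ at a rate of $15~\mu$Hz below 1100~Hz.
Later algorithms added coherent likelihoods \cite{cwb}, Bayesian model selection
\cite{bw,olib} and classifiers trained on the background \cite{xgb,gwtc6}.
Recent searches operate at one false alarm per century \cite{o4}.

Such figures are measured on particular data and do not bound the performance
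for a different glitch population. The likelihood ratio is optimal when the
noise distribution is known \cite{creighton,searle,biswas}. Bayesian coherence
tests \cite{veitch,bcr}, and the analytic estimates of their background
\cite{littenberg}, assume that glitch parameters are drawn from a chosen prior.
Conformal methods \cite{conformal} calibrate a given ranking but do not show
that it is sensitive. Huber's clipped likelihood ratio \cite{huber} is minimax
for independent contaminated observations, whereas an unknown common waveform
makes the detector outputs dependent. To our knowledge, the best efficiency
that a burst search can guarantee against unknown glitches has not been
determined.

Here we determine it, up to a constant factor in the FA rate, and give an
algorithm which attains it. Consider $D$ detectors with glitch rate $r$,
observed for a time $T$ in slots of duration $\Delta$. For any fixed ranking
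statistic, one repeating glitch waveform can prevent detection at FA rates well
below $r^D\Delta^{D-1}$, however loud the bursts are. The new algorithm lowers
this floor to order $r(\Delta/T)^{D-1}$, and no algorithm, trained or not, can
go further. All results are analytic and refer to the model of
Section~\ref{s_trig}. We have not analyzed data and make no claim about measured
strain sensitivities. We first describe the pipeline, then bound its FA rate,
and finally derive its sensitivity and compare it with that of other searches.

\section{Capped coherence data analysis pipeline}

The pipeline receives whitened data from $D\ge2$ detectors and processes them in
three steps:
\begin{itemize}
\item calculation of a coherence statistic at all time lags,
\item capping of the weight of data which take part in many coincidences,
\item selection of zero-lag events by their rank among all lags.
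\end{itemize}

\subsection{Production of coherent triggers}
\label{s_trig}

Each data stream is divided into $N=T/\Delta$ slots. The {\it entry}
$x_I(t)\in\mathbb{R}^d$ is the vector of wavelet amplitudes of detector
$I\in\net=\{1,\dots,D\}$ in slot $t$. An entry without a glitch has a known
density $f_I>0$, which need not be Gaussian. We fix integers
$2\le m_1\le\dots\le m_D\le N/D$ and write $n_I=N-m_I$ and $m_A=m_{\min A}$ for
$A\subset\net$. Two conditions on the noise will be used.
\begin{itemize}
\item[(S)] The joint distribution of the streams is unchanged by a circular
shift of the slots of any one stream.
\item[(G)] Stream $I$ has fewer than $m_I$ glitch entries, with arbitrary
positions and values. Given the glitches, all other entries are independent,
with densities $f_I$.
\end{itemize}
Condition (S) is the usual idealization behind time slides \cite{was}. Condition
(G) allows glitches to be arbitrarily loud, to cluster, to repeat, and to
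resemble each other in different detectors.

A burst is assumed to lie within one slot. Its detector responses
$h=(h_1,\dots,h_D)$ are drawn from an arbitrary {\it population} $\pi$, which
includes the waveforms, amplitudes, antenna patterns and delays. The entries of
that slot have the joint density
\begin{equation}
q(x)=\int\prod_I f_I(x_I-h_I)\,\pi(\rmd h).
\end{equation}
We denote this distribution by $Q$, and its marginal density for a set of
detectors $A$ by $q_A$. For $S\subset\net$ we define the {\it coherence} $u_S$
by
\begin{equation}\label{eq:mu}
u_S=\frac{q_S}{\mu_S},\qquad
\mu_S=\sum_{P}\ \prod_{A\in P}m_Aq_A\prod_{I\in S\setminus\cup P}n_If_I .
\end{equation}
The sum runs over all families $P$ of disjoint nonempty subsets of $S$,
including the empty family, and $q_\emptyset=\mu_\emptyset=1$. The performance
will be expressed through the {\it confusion number}
\begin{equation}\label{eq:F}
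F(x)=N^{1-D}/u_\net(x).
\end{equation}
For two detectors $F=N/\mathcal{B}+m_1/N$, where
$\mathcal{B}=N^2q/\prod_I(n_If_I+m_Iq_I)$ is the Bayesian coherence ratio of
\cite{bcr}. The terms of (\ref{eq:mu}) with some $|A|\ge2$ are absent from that
ratio. They describe glitches which occur at different times in different
detectors but have matching waveforms.

Let $I=\min S$ and $I\in B\subset S$. Keeping in (\ref{eq:mu}) only the families
which contain $B$ gives $\mu_S\ge m_Iq_B\,\mu_{S\setminus B}$. Keeping those
which do not cover $I$ gives $\mu_S\ge n_If_I\,\mu_{S\setminus I}$. Therefore
$u_S\le1/m_I$, and for every fixed value $y$ of the remaining entries
\begin{eqnarray}
m_I\int q_B(x_B)\,u_S(x_B,y)\,\rmd x_B\le u_{S\setminus B}(y),\label{eq:sig}\\
n_I\int f_I(x_I)\,u_S(x_I,y)\,\rmd x_I\le u_{S\setminus I}(y).\label{eq:noise}
\end{eqnarray}

\subsection{Double and triple coincidence}

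A {\it trigger} $\tau$ for the set $S$ is a choice of one slot in each stream of
$S$. We write $u_S(\tau)$ for the coherence of its entries and assign to it a
{\it weight}
\begin{equation}
w_S(\tau)=c_S(\tau)\,u_S(\tau),\qquad W_S=\sum_\tau w_S(\tau).
\end{equation}
The {\it cap} $c_S$ equals 1 for $|S|\le1$, and $W_\emptyset=1$. For a pair
$I<J$ the cap is determined by the {\it load} $L_{IJ}$ of the first entry:
\begin{equation}\label{eq:L2}
L_{IJ}(t)=m_I\sum_{t'}u_{IJ}(t,t'),\qquad
c_{IJ}(t)=\frac{1}{\max\{1,L_{IJ}(t)\}}.
\end{equation}
For three detectors we set
\begin{eqnarray}
L_{123}(t)=m_1\sum_{t',t''}c_{23}(t')\,u_{123}(t,t',t''),\label{eq:L3}\\
c_{123}(t,t')=\frac{c_{23}(t')}{\max\{1,L_{123}(t)\}}.
\end{eqnarray}
A member of a repeating glitch family has many coherent partners and must share
its weight among them. A burst typically has only one. A related normalization
is used to suppress ``hubs'' in nearest neighbor retrieval \cite{hubs}.

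With $I=\min S$, the caps have two properties.
\begin{itemize}
\item[(C1)] The triggers which contain a given entry of stream $I$ have total
weight at most $1/m_I$.
\item[(C2)] $c_S\le c_{S\setminus I}$, and $c_{S\setminus I}$ does not depend on
stream $I$.
\end{itemize}

\subsection{Coincidence in larger networks}

For $D\ge4$ we use the following caps instead. A {\it stage} is a pair
$\alpha=(S,A)$, where $A$ is a proper subset of $S$ containing $\min S$. The
stages are ordered by increasing $|S|$ and then by decreasing $|A|$, with ties
broken arbitrarily. In this order we define
\begin{eqnarray}
c_\alpha(\tau)=\prod_{\beta=(S',A')<\alpha,\ S'\subset S}
\frac{1}{1+L_\beta(\tau_{A'})},\\
L_\alpha(\tau_A)=m_S\sum_{\tau_{S\setminus A}}c_\alpha(\tau)\,u_S(\tau),
\label{eq:LD}
\end{eqnarray}
where $\tau_A$ is the part of $\tau$ in the streams of $A$. The cap $c_S$ is the
product of $(1+L_\beta)^{-1}$ over all stages with $S'\subset S$. Property (C2)
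is immediate. The last of these stages is $(S,\{\min S\})$, and it enforces (C1)
because $L/(1+L)\le1$.

\subsection{Final selection of coincident events}

Let $w=w_\net$ and $W=W_\net$. The significance of a trigger is measured by its
rank among all $N^D$ triggers,
\begin{equation}\label{eq:rank}
\hat\nu(\tau)=N^{1-D}\,\#\{\tau':w(\tau')\ge w(\tau)\}
\le N^{1-D}\,W/w(\tau).
\end{equation}
Given a {\it level} $\nu$, the pipeline reports an event in slot $t$ if
$\hat\nu(t,\dots,t)\le\nu$.

\section{False alarm rate}

Although the weights are computed from the analyzed data, the standard
randomization argument \cite{lehmann} applies. It does not require $f_I$, $\pi$
or $m_I$ to be correct.

\begin{theorem}\label{th:fa}
In any noise satisfying (S), the mean number of reported events is at most
$\nu$. The FA rate is thus at most $\nu/T$.
\end{theorem}

\noindent{\it Proof.} Let $\Phi$ be the set of triggers with $\hat\nu\le\nu$.
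Applying (\ref{eq:rank}) to its member of smallest weight gives
$|\Phi|\le\nu N^{D-1}$. A weight depends only on the entries of the trigger and
on the unordered contents of the streams, so shifting a stream shifts $\Phi$
with it. By (S), all $N^D$ triggers have the same probability of belonging to
$\Phi$, which is then at most $\nu/N$. There are $N$ triggers at zero lag.
$\square$

\section{Detection efficiency}

\subsection{Injection procedure}

A burst is drawn from $\pi$ and added in a uniformly chosen slot $t_0$,
independently of the noise. The {\it efficiency} $\varepsilon$ is the
probability that an event is reported at $t_0$, given that this slot has no
glitch. The excluded case has probability less than $\sum_Im_I/N$. We denote the
burst entries by $x$ and their trigger by $\tau^*$.

A {\it search of level} $\nu$ is any algorithm, possibly randomized or trained
on the data, which reports on average at most $\nu$ events in every noise
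satisfying (S) and (G). Its {\it guaranteed efficiency} is the infimum of
$\varepsilon$ over such noise.

\subsection{Pipeline sensitivity}

\begin{theorem}\label{th:up}
In any noise satisfying (G), and for all $\nu,K>0$, the efficiency of the
pipeline obeys
\begin{equation}\label{eq:up}
\varepsilon\ge Q(F\le\nu/K)-(C_D/K)^{\gamma_D}.
\end{equation}
The positive constants $C_D$ and $\gamma_D$ depend only on $D$. One can take
$C_2=10$, $\gamma_2=1$, $C_3=104$ and $\gamma_3=1/2$.
\end{theorem}

\noindent{\it Proof.} By (\ref{eq:F}) and (\ref{eq:rank}),
$\hat\nu(\tau^*)\le F(x)R$, where $R=W/c_\net(\tau^*)$. By Markov's inequality
it is enough to show that $\Ex R^{\gamma_D}\le C_D^{\gamma_D}$.

Condition on $t_0$ and on the glitches. In stream $I$ mark exactly $m_I$
entries, including the burst and all glitches. The $n_I$ unmarked entries are
independent with density $f_I$, and $x$ is independent of all other entries. A
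superscript $0$ will denote a quantity computed after slot $t_0$ is deleted from
all streams. Such a quantity does not depend on $x$.

{\it Total weight.} Let $I=\min S$, and let $\Ex_I$ be the average over the
unmarked entries of stream $I$. By (C1), the triggers with a marked entry in
this stream contribute at most 1 to $W_S$. To the others we apply (C2) and
(\ref{eq:noise}). This gives the first inequality below, and induction gives the
second:
\begin{equation}\label{eq:W}
\Ex_IW_S\le1+W_{S\setminus I},\qquad \Ex W_S\le|S|+1.
\end{equation}
The same bounds hold for $W_S^0$.

{\it Two detectors.} The term $t'=t_0$ of $L_{IJ}(t_0)$ is at most 1, so
\begin{equation}
1/c_{IJ}(t_0)\le\bar L_{IJ}\equiv1+m_I\sum_{t'\ne t_0}u_{IJ}(t_0,t').
\end{equation}
By (\ref{eq:sig}), the average of $\bar L_{IJ}$ over $x$ is at most $1+W_J^0$.
In particular $\Ex\bar L_{IJ}\le3$.

Let $U$ be 1 plus the sum of $u_J$ over the unmarked entries of stream $J$. Then
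$W_J^0\le W_J\le U$. The summands are independent and lie in $[0,1/m_J]$, and by
(\ref{eq:noise}) their means add up to at most 1. Hence $\Ex U\le2$ and
$\mathrm{Var}\,U\le1/m_J$. Now $\bar L_{IJ}$ does not depend on the unmarked
entries of stream $I$, and $U$ does not depend on $x$. Averaging first over
those entries and then over $x$, we find
\begin{equation}\label{eq:ten}
\Ex[W_{IJ}\bar L_{IJ}]\le\Ex[(1+U)\bar L_{IJ}]\le\Ex[(1+U)^2]\le10.
\end{equation}
This proves the case $D=2$.

{\it Three detectors.} Let $\bar L_{123}$ be the sum (\ref{eq:L3}) at $t=t_0$,
with the term $t'=t''=t_0$ replaced by its upper bound 1. Then
$R\le W_{123}\bar L_{23}\bar L_{123}$. By (\ref{eq:sig}) with $B=\{1,2\}$, the
terms with $t'=t_0\ne t''$ have total mean at most $\Ex W_3^0\le2$. The terms
with $t''=t_0\ne t'$ are bounded in the same way. In the remaining terms we use
$c_{23}(t')\le c_{23}^0(t')$, which holds because deleting an entry reduces the
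load (\ref{eq:L2}). By (\ref{eq:sig}) with $B=\{1\}$, their total mean is at
most $\Ex W_{23}^0\le3$. Thus $\Ex\bar L_{123}\le8$. From (\ref{eq:W}) and
(\ref{eq:ten}),
\begin{equation}
\Ex[W_{123}\bar L_{23}]\le\Ex[(1+W_{23})\bar L_{23}]\le13.
\end{equation}
The Cauchy--Schwarz inequality gives $\Ex R^{1/2}\le(13\times8)^{1/2}$.

{\it Larger networks.} We first show that inserting one entry in a stream $J$
changes each existing $1+L_\alpha(\tau_A)$ by a factor between $1/K_\alpha$ and
$K_\alpha$, where $K_\alpha=2\prod_{\beta<\alpha}K_\beta$. By induction over the
stages, each old term of (\ref{eq:LD}) changes by at most a factor $K_\alpha/2$
in either direction. New terms appear only if $J\in S\setminus A$. If
$A\cup\{J\}=S$ there is one new term, which is at most 1. Otherwise
$\beta=(S,A\cup\{J\})$ is an earlier stage and
$c_\alpha\le c_\beta/(1+L_\beta)$, so the new terms add up to at most
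$L_\beta/(1+L_\beta)\le1$. The claim follows. Inserting the $D$ burst entries
one at a time gives $c_S\le K^*c_S^0$ on triggers which avoid $t_0$, with
$K^*=\prod_\alpha K_\alpha^D$.

Now group the terms of $L_\alpha(\tau^*_A)$ by the set $B\supset A$ of streams
in which they use slot $t_0$. The term with $B=S$ is at most 1. For any other
$B$ we have $c_\alpha\le c_{S\setminus B}\le K^*c^0_{S\setminus B}$, so by
(\ref{eq:sig}) the group has mean at most $K^*\Ex W^0_{S\setminus B}\le K^*D$.
Every factor of $R=W\prod_\alpha[1+L_\alpha(\tau^*_A)]$ therefore has a mean
bounded in terms of $D$ alone. H\"older's inequality completes the proof, with
$1/\gamma_D$ equal to the number of factors. $\square$

\medskip
The proof allows two modifications. If the true burst density is $q'\le aq$,
then (\ref{eq:up}) holds with $Q$ replaced by the true distribution and the last
term multiplied by $a$. One mixture $\pi$ can thus serve several populations.
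Also, the cost of summing over $N^D$ triggers can be reduced by setting $u_S=0$
whenever an entry fails a fixed single-detector cut. This preserves
(\ref{eq:sig}) and (\ref{eq:noise}), so the bound loses only the bursts which
fail the cut.

\subsection{Sensitivity limit for arbitrary searches}

The same function $F$ limits every other search. The proof hides the burst among
decoys, as in lower bounds for learning from untrusted data \cite{csv}.

\begin{theorem}\label{th:low}
The guaranteed efficiency of any search of level $\nu$ is at most
\begin{equation}\label{eq:floor}
\nu N^{D-1}/(m_1-1).
\end{equation}
If all $m_I$ are multiples of $z=2^{D-1}$, then for every $K>0$ it is also at
most
\begin{equation}\label{eq:low}
Q(F\le K\nu)+\kappa_D/K.
\end{equation}
Here $\kappa_D=\sum_Pz^{|P|}$, summed over the families in (\ref{eq:mu}) with
$S=\net$. In particular $\kappa_2=11$ and $\kappa_3=189$.
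\end{theorem}

\noindent{\it Proof.} A {\it decoy of type} $A$ is obtained by drawing $h$ from
$\pi$ and giving each stream $I\in A$ one glitch entry, equal to $h_I$ plus
independent noise of density $f_I$. Let $k_A=m_A/z$. The {\it base noise}
contains $k_A-1$ independent decoys of each nonempty type $A$. Each stream is
filled up with entries of density $f_I$ and is then permuted uniformly,
independently of the other streams. For a family $P$, the {\it noise} $P$ is
built in the same way with one extra decoy of each type $A\in P$.

Detector $I$ belongs to $z$ types, so it has at most $m_I-z+1<m_I$ glitches.
Given the decoy waveforms, each of these noises has independent streams and
satisfies (S) and (G). The search therefore reports at most $\nu$ events on
average, also after averaging over the waveforms.

Take the base noise conditioned on slot $t$ having no glitch, and put the values
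$x$ in this slot. Let $\varphi(x)$ be the probability that an event is then
reported at $t$, averaged over $t$. The efficiency in the base noise, averaged
over the decoy waveforms, is $\int\varphi q$. The guaranteed efficiency cannot
exceed this average.

In the noise $P$ consider the following event. For each $A\in P$ the entries of
the streams $A$ in slot $t$ come from one decoy of type $A$, and the other
entries of slot $t$ are not glitches. Its probability is at least
$N^{-D}\prod_{A\in P}k_A\prod_{I\notin\cup P}n_I$. Given this event, slot $t$
has the density
\begin{equation}
p_P=\prod_{A\in P}q_A\prod_{I\notin\cup P}f_I .
\end{equation}
The other slots are independent of it and are distributed as in the definition
of $\varphi$. Summing over $t$ gives
\begin{equation}\label{eq:decoy}
\nu\ge N^{1-D}\prod_{A\in P}k_A\prod_{I\notin\cup P}n_I\int\varphi\,p_P .
\end{equation}
We multiply by $z^{|P|}$ and sum over $P$. By (\ref{eq:mu}) and (\ref{eq:F}) the
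result is $\int\varphi qF\le\kappa_D\nu$. The region $F>K\nu$ thus contributes
at most $\kappa_D/K$ to $\int\varphi q$, which proves (\ref{eq:low}).

For (\ref{eq:floor}), use decoys of type $\net$ only, with $k_\net=m_1-1$, and
take $P=\{\net\}$ in (\ref{eq:decoy}). $\square$

\medskip
Theorems~\ref{th:up} and \ref{th:low} together give our main result. Let the
$m_I$ be multiples of $z$, and let $\delta>0$. {\it If any search guarantees the
efficiency $\varepsilon$ at level $\nu$, then the capped coherence pipeline
guarantees $\varepsilon-2\delta$ at level
$\kappa_DC_D\,\delta^{-1-1/\gamma_D}\,\nu$.} This follows by taking
$K=\kappa_D/\delta$ in (\ref{eq:low}) and $K=C_D\delta^{-1/\gamma_D}$ in
(\ref{eq:up}). The factor does not depend on the observation time, the number of
glitches, the dimension $d$, the densities $f_I$ or the burst population.

\subsection{Sensitivity of fixed statistics}

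A {\it fixed statistic} is a function $\Lambda$ of the entries of a trigger,
which is chosen before the run and used in place of $w$ in the rank $\hat\nu$.
Once the noise normalization is fixed, this describes excess power and coherent
likelihood statistics with their cuts, Bayes factors with given priors, and
classifiers with frozen parameters. A classifier retrained on the analyzed data
is not of this type, but it is subject to Theorem~\ref{th:low}.

\begin{theorem}\label{th:fixed}
Let $k=m_1-1$ and $\nu_0=N^{1-D}\prod_I(m_I-1)$. For every population, fixed
statistic and level $\nu$ there is a noise satisfying (S) and (G), with a single
glitch waveform per detector, in which
\begin{equation}\label{eq:fixed}
\varepsilon\le\frac{\nu}{\nu_0}+\sqrt{\frac{\ln k}{2k}}+\frac1k .
\end{equation}
\end{theorem}

\noindent{\it Proof.} Let $a=[\ln k/(2k)]^{1/2}$ and $b=\nu/\nu_0+a$. We may
assume $b<1$. Choose $\theta$ with
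$Q(\Lambda>\theta)\le b\le Q(\Lambda\ge\theta)$. Since $Q$ is an average over
waveforms, there is an $h$ for which $h$ plus noise has $\Lambda\ge\theta$ with
probability $p\ge b$. Put $m_I-1$ glitches with waveform $h_I$ in uniformly
chosen slots of stream $I$, independently for each stream.

Let $G$ be the fraction of the all-glitch triggers with $\Lambda\ge\theta$. It
is the average, over all choices of $k$ disjoint all-glitch triggers, of a mean
of $k$ independent Bernoulli variables with parameter $p$. By convexity, its
moment generating function is no larger than that of one such mean. Hoeffding's
bound \cite{hoeffding} therefore holds: $\Pr(G\le p-a)\le\exp(-2ka^2)=1/k$. If
$G>p-a$ and $\Lambda(x)\le\theta$, then $\hat\nu(\tau^*)\ge\nu_0G>\nu$ and the
burst is missed. Hence $\varepsilon\le b+1/k$. $\square$

\medskip
For $m_I=rT\gg1$, the floors set by (\ref{eq:fixed}) and (\ref{eq:floor}) are
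the rates $r^D\Delta^{D-1}$ and $r(\Delta/T)^{D-1}$ quoted in the Introduction.
Theorem~\ref{th:fixed} applies in particular to the Bayesian coherence ratio and
to the uncapped coherence $u_\net$.

\subsection{Sensitivity to white noise bursts}

To obtain explicit sensitivities we take standard Gaussian $f_I$ and $m_I=m$,
$n_I=n$. All detectors have the same response, whose $d$ amplitudes are
independent centered Gaussian variables with variance $s$. Each coordinate of
$q_A$ then has the covariance matrix $\delta_{IJ}+s$.

{\it Threshold amplitude.} Let $g(v)=v-\ln(1+v)$. Under $Q$, the quantity
$\ln(q/p_P)$ is a sum of $d$ independent, identically distributed terms with
mean $g_P(s)/2$, where
\begin{equation}
g_P(s)=g(Ds)-\sum_{A\in P}g(|A|s).
\end{equation}
For $P\ne\{\net\}$ this function is unbounded, and it is strictly increasing
because $g'$ is positive and increasing. Let $d\to\infty$, with $m$ a multiple
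of $z$ and $\nu N^{D-1}/m\to\infty$. Suppose that the limits
\begin{equation}
a_P=\lim\frac2d\ln\frac{m^{|P|}\,n^{D-|\cup P|}}{\nu N^{D-1}}
\end{equation}
are finite, and define
\begin{equation}
s_*=\inf\{s>0:\ g_P(s)>a_P\ \mbox{for all}\ P\ne\{\net\}\}.
\end{equation}
By the law of large numbers, $F/\nu$ tends in probability to 0 for $s>s_*$ and
to infinity for $s<s_*$. In the first case the guaranteed efficiency of the
pipeline tends to 1 by Theorem~\ref{th:up}. In the second case that of every
search tends to 0 by Theorem~\ref{th:low}. The constant factors thus drop out of
the threshold amplitude. For a flat one-sided noise spectrum $S_n$ one has
$sd\simeq2h_{\mathrm{rss}}^2/S_n$, so when $s_*>0$ the best possible
sensitivity is
\begin{equation}
h_{50\%}\simeq(s_*\,d\,S_n/2)^{1/2},
\end{equation}
and the pipeline attains it.

{\it Loud bursts.} Let $D=2$ or 3, and let $s\to\infty$ with $d$, $N$ and $m$
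fixed. We show that the guaranteed efficiency tends to 1 at $\nu=mN^{1-D}$. By
(\ref{eq:floor}) no search achieves this below $(m-1)N^{1-D}$, so here the
pipeline is optimal to within a factor $m/(m-1)$.

We call $\int\min\{p,p'\}$ the overlap of $p$ and $p'$. Under $q$ all entries
are of order $\sqrt s$ and their differences are of order 1. Under $p_P$ with
$P\ne\{\net\}$, either an entry is of order 1 or a difference is of order
$\sqrt s$. The overlap, which equals $\Ex\min\{1,p_P(x)/q(x)\}$, tends to 0.
Hence $mu_\net(x)\to1$ in probability.

Given $j\ge1$ entries $y$ with average $\bar y$, the conditional density of
another entry under $q$ is Gaussian, with mean $js\bar y/(1+js)$ and variance
between 1 and 2. Its overlap with $q_I$ tends to 0 uniformly in $y$. In a load
of the burst, every term involving entries outside slot $t_0$ is at most
$\min\{1,q(x_B|y)/q_B(x_B)\}$, so its mean is at most this overlap. There are
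finitely many terms, and thus $c_\net(\tau^*)\to1$ in probability.

For an unmarked entry $x'$ of stream 1 and any entries $y$ of the other streams,
\begin{equation}
n\int f_1(x')\,u_\net(x',y)\,\rmd x'\le
\int\min\{nf_1(x'),\ q(x'|y)\,u_{\net\setminus1}(y)\}\,\rmd x'.
\end{equation}
For $s\ge1$ the right side is uniformly small when $|\bar y|$ is large, because
the two Gaussians are then far apart. For bounded $|\bar y|$ it tends to 0,
because
$u_{\net\setminus1}\le q_{\net\setminus1}/\prod_{I>1}f_I
\le(1+s)^{-d/2}\exp(D|\bar y|^2/2)$. With (C1) this gives $W\le1+o(1)$ in
probability. All these limits are uniform in the glitches. Therefore
$W/w(\tau^*)<m+1$ with probability tending to 1, and the rank of the burst is
then at most $m$.

{\it Finite parameters.} Finally we take $T=10^7$~s, $\Delta=0.1$~s and
$m=10^5$. This allows a glitch rate of $0.01$~Hz, comparable to that of Advanced
LIGO \cite{rate}. We set $d=32$ and $s=6$, which corresponds to an rms
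signal-to-noise ratio of 13.9 per detector.

Under $Q$ we have $\ln(q_I/f_I)=3\chi^2_{32}-16\ln7$. Hence
$nf_I\le0.1\,mq_I$ unless $\chi^2_{32}<13.5$. By the Chernoff bound
$\Pr(\chi_d^2<vd)\le(v\rme^{1-v})^{d/2}$ for $v<1$, this exception has
probability less than $0.011$.

For two Gaussian vectors whose coordinates have correlation $\varrho$, let $i$
be the logarithm of the joint density divided by the product of the marginals.
Passing to the sum and difference of the standardized vectors gives
\begin{equation}
i=-\frac d2\ln(1-\varrho^2)+\frac\varrho2(\chi_d^2-\tilde\chi_d^2),
\end{equation}
with independent $\chi^2$ variables. This variable is symmetric about its mean
and has variance $d\varrho^2$. It therefore falls more than $a$ below its mean
with probability at most $d\varrho^2/(2a^2)$. We require
$i\ge11.71>\ln(1.21m)$. For $i=\ln[q_{12}/(q_1q_2)]$ we have $\varrho^2=36/49$
and mean $21.23$, so the requirement fails with probability less than $0.13$.
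For $i=\ln[q_{123}/(q_{12}q_3)]$ and its two permutations, the sum of the two
paired entries is a sufficient statistic. It gives $\varrho^2=72/91$, mean
$25.06$, and failure probability less than $0.072$.

When all these conditions hold, each partition of the detectors contributes at
most $mN^{1-D}$ to $F$. For $D=2$ we obtain $Q(F\le2\times10^{-3})>0.84$, and
for $D=3$ we obtain $Q(F\le5\times10^{-11})>0.62$. Theorem~\ref{th:up}, with
$K=30$ and $K=10^4$ respectively, then gives an efficiency above 50\%. The
resulting rates are compared with the bounds (\ref{eq:fixed}) and
(\ref{eq:floor}) in Table~\ref{table:rates}. At the rates listed for the capped
pipeline, no fixed statistic can guarantee even 1\% efficiency.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|r|r}
\hline\hline
 & two detectors & three detectors\\
\hline
necessary for any fixed statistic & $4.9\times10^{-6}$ & $4.9\times10^{-9}$\\
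sufficient for capped coherence & $6\times10^{-9}$ & $5\times10^{-14}$\\
necessary for any search & $4.9\times10^{-11}$ & $4.9\times10^{-19}$\\
\hline\hline
\end{tabular}
\caption{Analytic bounds on the FA rate $\nu/T$ (in Hz) at which 50\% efficiency
is guaranteed for white noise bursts ($d=32$, $s=6$, $m=10^5$, $N=10^8$).}
\label{table:rates}
\end{center}
\end{table}

\section{Conclusion}

The capped coherence algorithm has a proven FA rate and a proven efficiency in
noise with glitches of arbitrary waveform. The best relation between the two
that any search can guarantee is given, up to a constant factor in the rate, by
the distribution of the confusion number $F$, and the algorithm attains it. For
white noise bursts it attains the asymptotically optimal threshold amplitude
and, with two or three detectors, the lowest possible FA rate to within a factor
$m/(m-1)$. In our example it improves on the guaranteed rate of every fixed
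statistic by a factor of more than 800 with two detectors and more than
$9\times10^4$ with three.

These are worst-case results. They assume bursts confined to one slot, a known
density of the noise between glitches and a bound on the number of glitches. On
a particular data set a trained pipeline may be more sensitive, and only a study
with data can decide this. The two can also be run together, at levels $\eta\nu$
and $(1-\eta)\nu$ with small $\eta$. The combined search has level $\nu$, keeps
every event found by the existing pipeline at level $(1-\eta)\nu$, and has the
guarantee (\ref{eq:up}) at level $\eta\nu$.

\end{document}
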